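# The square root law for Dirichlet heat kernels of symmetric Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider symmetric Markov processes on doubling metric measure spaces whose transition densities satisfy a stable-like upper bound and a near-diagonal lower bound with scale function $\phi$. The coefficients may be merely measurable and the space may be a fractal. First, we show that every open set is approximated by open sets in which the survival probability is comparable to $1\wedge\sqrt{\phi(\delta_D(x))/t}$. For stable-like jump processes, the Dirichlet heat kernels of these sets satisfy the explicit two-sided estimates known for regular coefficients in $C^{1,1}$ open sets. Second, we give a necessary and sufficient condition for these estimates in a bounded open set with thick complement. As corollaries, we obtain estimates of Green functions and harmonic measures, and of heat kernels of Faber–Krahn optimal sets.

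## 1. Introduction

The transition density $p_D(t,x,y)$ of a Markov process killed outside an open set $D$ determines its Green function, its lifetime and its Dirichlet spectrum. A basic problem is to estimate $p_D$ explicitly up to the boundary.

For the Laplacian in $C^{1,1}$ domains, the two-sided estimates were completed by Zhang [Zh]. For the fractional Laplacian, Chen, Kim and Song [CKS] proved that, for bounded times,
$$p_D(t,x,y)\asymp\Psi(t,x)\Psi(t,y)\,p(t,x,y),\qquad \Psi(t,x):=1\wedge\sqrt{\frac{\phi(\delta_D(x))}{t}}.\tag{1.1}$$
Here $p$ is the free heat kernel, $\delta_D$ is the distance to the complement of $D$, and $\phi(r)=r^\alpha$. The same formula was obtained for unimodal Lévy processes in [BGR2]. Grzywny, Kim and Kim [GKK] proved it for jumping kernels $\kappa(x,y)|x-y|^{-n}\phi(|x-y|)^{-1}$, with $\kappa$ Hölder continuous at the diagonal and $\phi$ sufficiently regular. The hypotheses on the coefficients and the boundary have since been relaxed [KW, SW].

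All these results need regularity of both the coefficients and the boundary. If $\kappa$ is only measurable, (1.1) can fail even in a ball: multiplying the kernel on $D\times D^c$ and $D^c\times D$ by a constant changes the decay exponent (see [CKSV]). On a fractal there are no $C^{1,1}$ sets to begin with. In such settings one has estimates in terms of an unknown survival probability or harmonic profile [BGR1, CKSV, GS], and Hölder decay with an unspecified exponent [KLW].

In this paper we show that the boundary factor in (1.1) does not depend on smoothness of the process or of the space. Every process in a large symmetric class has a dense family of open sets, adapted to it, with exactly this boundary factor. We also characterize these sets.

We write $f\asymp g$ if $f/g$ lies between two positive constants. Let $(M,d)$ be a metric space whose bounded closed sets are compact, and let $\mu$ be a Radon measure with full support. Balls are open, and $V(x,r):=\mu(B(x,r))$. Let $\phi$ be an increasing homeomorphism of $[0,\infty)$ with $\phi(1)=1$. We assume the following.

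**(VD)** $V(x,2r)\le L_0V(x,r)$ for all $x\in M$ and $r>0$.

**(WS)** There are $0<\underline\alpha\le\overline\alpha<\infty$ and $\underline c,\overline C>0$ such that
$$\underline c\,(R/r)^{\underline\alpha}\le \phi(R)/\phi(r)\le\overline C\,(R/r)^{\overline\alpha},\qquad 0<r\le R.$$

Put $r_t:=\phi^{-1}(t)$ and
$$q(t,x,y):=\frac{t}{V(x,R)\,\phi(R)},\qquad\text{where } R=d(x,y)\vee r_t .$$
Let $X$ be a conservative $\mu$-symmetric Hunt process with a regular Dirichlet form $(\mathcal E,\mathcal F)$ and a jointly continuous transition density $p(t,x,y)$. Our standing assumption on $X$ is:

**(H)** For $t\le1$, we have $p(t,x,y)\le L_1q(t,x,y)$ for all $x,y$, and $p(t,x,y)\ge L_1^{-1}V(x,r_t)^{-1}$ if $d(x,y)\le r_t$.

For off-diagonal lower bounds in an open set $D$ we also use:

**(J)** The jumping measure has a density $J$, and $J(x,y)\ge L_2^{-1}\big[V(x,d(x,y))\,\phi(d(x,y))\big]^{-1}$ for distinct $x,y\in D$.

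Both conditions hold on $\mathbb R^n$ for
$$J(x,y)=\frac{\kappa(x,y)}{|x-y|^n\phi(|x-y|)},\qquad \overline\alpha<2,\tag{1.2}$$
where $\kappa$ is any symmetric measurable function between two positive constants. In this case $p\asymp q$ for all times [CK]. They also hold for the stable-like processes on metric measure spaces of [CKW], including those on fractals. Condition (H) holds as well for diffusions with Gaussian or sub-Gaussian bounds, such as uniformly elliptic diffusions in divergence form and Brownian motion on Sierpiński carpets [BB].

Let $\tau_D:=\inf\{t\ge0:X_t\notin D\}$, and let $\lambda^D$ be the bottom of the Dirichlet spectrum in $D$. Our first main result is the following.

**Theorem 1.1.** *Assume (VD), (WS) and (H). There is $K\ge1$ such that for every non-empty closed set $F\subset M$ and every $\rho\in(0,1]$ there is an open set $D$ with*
$$F\subset D\subset\{x:d(x,F)<K\rho\}$$
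*and the following properties.*

1. *For $t\le\phi(\rho)$ and $x\in D$,*
$$\mathbb P_x(\tau_D>t)\asymp\Psi(t,x).\tag{1.3}$$
2. *For $t\le\phi(\rho)$ and $x,y\in D$,*
$$p_D(t,x,y)\le c\,\Psi(t,x)\Psi(t,y)\,q(t,x,y),\qquad p_D(t,x,x)\asymp\frac{\Psi(t,x)^2}{V(x,r_t)}.\tag{1.4}$$
3. *If (J) holds on $D$, then for $t\le\phi(\rho)$ and $x,y\in D$,*
$$p_D(t,x,y)\asymp\Psi(t,x)\Psi(t,y)\,q(t,x,y).\tag{1.5}$$
4. *If moreover $F$ is compact and $D\ne M$, then for $t\ge\phi(\rho)$,*
$$p_D(t,x,y)\asymp e^{-t\lambda^D}\sqrt{\phi(\delta_D(x))}\sqrt{\phi(\delta_D(y))}.$$

*The constant $K$ and the constants in (1)–(3) depend only on those in the assumptions. The constants in (4) may depend on $D$. If (H) holds for all $t>0$, then every $\rho>0$ is allowed.*

**Remark 1.2.** No other power of $\phi(\delta_D)$ can appear in a theorem of this generality. Indeed, for Brownian motion on the line the decay at an endpoint of any interval is linear. The sets $D$ come from a minimization problem, and we claim neither that they are Lipschitz nor that they are connected. For diffusions we prove (1.3) and (1.4), but no off-diagonal lower bound.

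To describe the sets on which these estimates hold, define the (discounted) torsional rigidity of a bounded open set by
$$\mathcal T(D):=\int_D\mathbb E_x\Big[\int_0^{\tau_D}e^{-t}dt\Big]\mu(dx).$$
Consider also the exterior density condition, which every $C^{1,1}$ open set satisfies.

**(E)** There is $\kappa_0>0$ such that $\mu(B(z,r)\setminus D)\ge\kappa_0V(z,r)$ for all $z\notin D$ and $r\le1$.

**Theorem 1.3.** *Assume (VD), (WS) and (H). Let $D$ be a bounded open set with $\mu(B(z,r)\setminus D)>0$ for all $z\notin D$ and $r>0$. The following are equivalent.*

* *(a) (E) holds, and (1.3) holds for $t\le1$.*
* *(b) (E) holds, and (1.4) holds for $t\le1$.*
* *(c) There is $\Lambda\ge1$ such that for all bounded open sets $D'$,*
$$\begin{aligned}\mathcal T(D')-\mathcal T(D)&\le\Lambda\,\mu(D'\setminus D)&&\text{if }D'\supset D,\\ \mathcal T(D)-\mathcal T(D')&\ge\Lambda^{-1}\mu(D\setminus D')&&\text{if }D'\subset D.\end{aligned}$$

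*If (J) holds on $D$, then (1.4) may be replaced by (1.5) in (b). The sets of Theorem 1.1 with compact $F$ satisfy these conditions.*

Condition (c) is a rough form of Hadamard's formula. For the Laplacian in a smooth domain, the derivative of the torsional rigidity with respect to volume is the *square* of the normal derivative of the torsion function. This is the origin of the square root in (1.1).

We give three applications. The first removes all regularity assumptions on $\kappa$ and $\phi$ from the heat kernel and Green function estimates of [GKK] for the kernels (1.2), with adapted sets in place of $C^{1,1}$ sets.

**Corollary 1.4.** *Let $J$ be as in (1.2), with $\kappa$ merely measurable. Every non-empty open subset of $\mathbb R^n$ is an increasing union of bounded open sets $D$ on which (1.1) holds over every finite time interval. If $n\ge2$, their Green functions satisfy*
$$G_D(x,y)\asymp\frac{\phi(|x-y|)}{|x-y|^n}\Big(1\wedge\frac{\phi(\delta_D(x))}{\phi(|x-y|)}\Big)^{1/2}\Big(1\wedge\frac{\phi(\delta_D(y))}{\phi(|x-y|)}\Big)^{1/2}.$$

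**Corollary 1.5.** *Let $D$ satisfy the conditions of Theorem 1.3, and let*
$$\omega(A):=\int_D\mathbb E_x[e^{-\tau_D};X_{\tau_D}\in A]\,\mu(dx).$$
*Then $\omega(B(z,r))\asymp V(z,r)/\sqrt{\phi(r)}$ for $z\in\partial D$ and $r\le1$. In particular, if $X$ is a diffusion, $V(x,r)\asymp r^{d_f}$ for $r\le1$ and $\phi(r)=r^{d_w}$, then $\partial D$ is Ahlfors regular of dimension $d_f-d_w/2$, and $\omega$ is comparable to the corresponding Hausdorff measure.*

**Corollary 1.6.** *Let $M$ be compact and $a>0$. Then $\lambda^D+a\mu(D)$ attains its minimum among open sets. Every minimizer agrees, up to a null set, with one that satisfies the conditions of Theorem 1.3.*

As in [GKK], the proofs rest on a test function comparable to $\sqrt{\phi(\delta_D)}$. We obtain the function and the set together, by minimizing the one-phase functional of Alt and Caffarelli [AC].

On $\mathbb R^n$, growth and non-degeneracy of minimizers are known for the fractional Laplacian [CRS], for translation invariant kernels [RW], and for measurable coefficients [PT, ST]. The closest earlier work is [ST], which contains the analogue of Proposition 3.1 for $\phi(r)=r^\alpha$. Our proof of that proposition uses only the heat semigroup. Inequalities of the type (A1) below are classical in shape optimization [BHP]. The two halves of (c) are versions of the shape super- and subsolution conditions of [BMPV, Bu]. Approximation by good domains through minimization appears, for a different purpose, in [Ra].

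The paper is organized as follows. Section 2 collects consequences of (H), and Section 3 analyzes the test function. Sections 4 and 5 contain the upper and lower bounds. Theorem 1.1 is proved in Section 6, Theorem 1.3 in Section 7, and the corollaries in Section 8.

The letters $c,c_1,\dots$ denote positive constants that depend only on the constants in the hypotheses in force. The value of $c$ may change from line to line.

## 2. Preliminary estimates for $X$

Replacing $d$, $\phi(r)$ and $X_t$ by $d/\rho$, $\phi(\rho r)/\phi(\rho)$ and $X_{\phi(\rho)t}$ preserves the assumptions with the same constants. We therefore take $\rho=1$. Unless stated otherwise, $t\le1$.

By (VD), there is $\gamma>0$ such that
$$V(x,R)\le c(R/r)^\gamma V(y,r)\qquad\text{for } r\le R \text{ and } d(x,y)\le2R.$$
Hence $q(t,x,y)\asymp q(t,y,x)$. Also, $q$ changes by a bounded factor if $t$ is multiplied by a constant, or if $x$ or $y$ is moved by a constant multiple of $r_t$.

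A decomposition into annuli gives, for every measure $m$ and $R\ge r_t$,
$$\int_{B(x,R)^c}q(t,x,y)\,m(dy)\le c\sum_{k\ge1}\frac{t}{\phi(2^kR)}\,\frac{m(B(x,2^kR))}{V(x,2^kR)}.\tag{2.1}$$
For $R=r_t$ the right side also bounds the integral over all of $M$. By (WS), it follows that
$$\int_{B(x,R)^c}q(t,x,y)\,\phi(d(x,y))^{b}\mu(dy)\le c\,t\,\phi(R)^{b-1},\qquad b\in\{0,\tfrac12\},\tag{2.2}$$
and the integral over $M$ is at most $ct^b$. By the strong Markov property,
$$\mathbb P_x(\tau_{B(x,r)}\le t)\le2\sup_{y,\,s\le t}\mathbb P_y\big(d(X_s,y)\ge r/2\big)\le ct/\phi(r).\tag{2.3}$$

Let $P_t$ be the semigroup of $X$. By Scheffé's lemma, $P_tg$ is continuous for bounded $g$. The killed semigroup $P^D_t$ has the density
$$p_D(t,x,y)=p(t,x,y)-\mathbb E_x[p(t-\tau_D,X_{\tau_D},y);\tau_D<t].$$
As in [CZ, Theorem 2.4], it is symmetric and continuous on $D\times D$ and has the semigroup property. Set
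$$Q_t:=e^{-t}P_t^D,\qquad G^D:=\int_0^\infty Q_t\,dt,\qquad G:=G^M,\qquad w_D:=G^D1 .$$
We write $\mathcal E_1(u,v):=\mathcal E(u,v)+\int uv\,d\mu$ and $\mathcal E_1(v):=\mathcal E_1(v,v)$.

We take elements of $\mathcal F$ in their quasi-continuous versions, and $\mathcal F_D$ consists of those that vanish quasi-everywhere outside $D$. We use the following facts from [FOT, §§2.2, 4.2–4.4].

* $\mathcal F\cap C_c(D)$ is dense in $\mathcal F_D$. For $f\in L^2$, the function $G^Df$ is the unique $v\in\mathcal F_D$ with $\mathcal E_1(v,\varphi)=\int f\varphi\,d\mu$ for all $\varphi\in\mathcal F_D$. The functions $P_tf$ and $Gf$ are quasi-continuous.
* If $v\in\mathcal F$ and $\mathcal E_1(v,\varphi)\ge0$ for all non-negative $\varphi\in\mathcal F\cap C_c(M)$, then there is a Radon measure $\omega$, charging no set of zero capacity, with $\mathcal E_1(v,\varphi)=\int\varphi\,d\omega$ for all $\varphi\in\mathcal F$.
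* For $\varphi\in\mathcal F$, the function $H\varphi(x):=\mathbb E_x[e^{-\tau_D}\varphi(X_{\tau_D})]$ is the $\mathcal E_1$-projection of $\varphi$ onto the orthogonal complement of $\mathcal F_D$.

For an open set $D$, put $h(x):=\sqrt{\phi(\delta_D(x)\wedge1)}$. Then $\Psi(t,x)=1\wedge(h(x)/\sqrt t)$ for $t\le1$, and
$$h(y)\le c\big(h(x)+\sqrt{\phi(d(x,y))}\big).\tag{2.4}$$

**Lemma 2.1.** *There is $K_0\ge4$ such that the following hold for $x\in M$, $r\le1$ and $t=\phi(r)$.*

1. *$p_{B(x,K_0r)}(t,x,y)\ge c/V(x,r)$ if $d(x,y)\le r$.*
2. *There is a non-negative $\eta\in\mathcal F\cap C_c(B(x,K_0r))$ with $\eta\ge1$ on $B(x,r)$ and $\mathcal E_1(\eta)\le cV(x,r)/\phi(r)$.*

*Proof.* Let $d(x,y)\le r$, $d(y,w)\ge K_0r/2$ and $s\le t$. If $K_0$ is large, (H) and (WS) give
$$p(s,y,w)\le\frac{L_1t}{V(x,r)\phi(K_0r/2)}\le\frac1{2L_1V(x,r)}.$$
Together with (H) and the formula for $p_D$, this proves (1). For (2), take $\eta:=(2L_1V(x,r)p(t,x,\cdot)-1)^+$. By the spectral theorem,
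$$\mathcal E_1(p(t,x,\cdot))\le 2t^{-1}\|p(t/2,x,\cdot)\|_2^2=2t^{-1}p(t,x,x),$$
which gives the energy bound. ∎

**Lemma 2.2.** *Suppose that $0\le g\le N$ and $P_sg(z)\le N\sqrt s$ for all $s\le1$. Then $P_tg(x)\le cN\sqrt t$ whenever $d(x,z)\le4r_t$. The constant $c$ does not depend on $N$.*

*Proof.* The average of $g$ over $B(z,r)$ is at most $cN\sqrt{\phi(r)}$. This follows from (H) if $r\le1$, and from $g\le N$ otherwise. Now use $q(t,x,\cdot)\le cq(t,z,\cdot)$ and (2.1) with $m=g\mu$. ∎

For a measure $\omega$, write $P_t\omega(x):=\int p(t,x,y)\,\omega(dy)$.

**Lemma 2.3.** *Suppose that*
$$\omega(B(x,r))\le c\,V(x,r)/\sqrt{\phi(r)},\qquad x\in M,\ r\le1.\tag{2.5}$$
*Then $P_t\omega$ is continuous and $P_t\omega\le c/\sqrt{t\wedge1}$ for all $t>0$. Moreover, for $t\le1$ and $R\ge r_t$,*
$$\int_{B(x,R)^c}p(t,x,y)\,\omega(dy)\le c\sqrt t/\phi(R).$$

*Proof.* Covering by balls of radius $r_t$ gives $\omega(B(x,R))\le cV(x,R)/\sqrt t$ for $R\ge r_t$. Apply (2.1). The semigroup property gives continuity and the bound for $t>1$. ∎

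## 3. Analysis on the test function

We call $u$ a *test function for $D$* if, for some constant $\Lambda\ge1$,
$$u=G^Df\quad\text{with }0\le f\le\Lambda,\qquad\text{and}\qquad\Lambda^{-1}h\le u\le\Lambda h.\tag{3.1}$$
In this section we show that two energy inequalities produce a test function.

Let $f\in L^2$ with $0\le f\le N$, and let $0\le u\in\mathcal F$. Define
$$I(v):=\mathcal E_1(v)-2\int fv\,d\mu,\qquad\ell(\varphi):=\int f\varphi\,d\mu-\mathcal E_1(u,\varphi).$$
Then
$$I(u+\varphi)-I(u)=\mathcal E_1(\varphi)-2\ell(\varphi),\qquad I(v^+)\le I(v).\tag{3.2}$$
We consider the following conditions, for all non-negative $\varphi\in\mathcal F\cap C_c(M)$.

**(A1)** $\ell(\varphi)\ge0$ and $\ell(\varphi)^2\le\Lambda\,\mathcal E_1(\varphi)\,\mu(\{\varphi>0,\ u=0\})$.

**(A2)** $\mu(\{0<u\le\varphi\})\le\Lambda\,\mathcal E_1(\varphi)$ whenever $\ell(\varphi)=0$.

Suppose that $\ell$ is non-negative on these functions. Since $\ell=\mathcal E_1(Gf-u,\cdot)$, there is a measure $\omega$ with $\ell(\varphi)=\int\varphi\,d\omega$ on $\mathcal F$. Testing with $\varphi=G\psi$ for bounded, compactly supported $\psi\ge0$ gives, almost everywhere,
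$$u=Gf-\int_0^\infty e^{-s}P_s\omega\,ds,\qquad u-e^{-t}P_tu=\int_0^te^{-s}(P_sf-P_s\omega)\,ds.\tag{3.3}$$

**Proposition 3.1.** *Suppose that (A1) holds. Then $\omega$ satisfies (2.5), and $u$ has a continuous version for which (3.3) holds everywhere. Moreover,*
$$Gf-c_1\le u\le Gf,$$
*where $c_1$ does not depend on $f$ or $N$. If (A2) also holds, then $u$ is a test function for $D:=\{u>0\}$.*

*Proof.* Let $\eta$ be as in Lemma 2.1. By (A1),
$$\omega(B(x,r))\le\ell(\eta)\le\big(\Lambda\mathcal E_1(\eta)V(x,K_0r)\big)^{1/2}\le cV(x,r)/\sqrt{\phi(r)}.$$
By Lemma 2.3, the function $\int_0^\infty e^{-s}P_s\omega\,ds$ is continuous and bounded by a constant $c_1$ that does not depend on $f$. This proves the first assertions.

Since $u$ is continuous, $D$ is open and $u\in\mathcal F_D$. By (A1), $\ell$ vanishes on $\mathcal F\cap C_c(D)$, so $u=G^Df$ almost everywhere. Applying $Q_t$ and letting $t\downarrow0$, we obtain equality at every point of $D$.

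We next prove the upper bound. If $z\notin D$, then (3.3) and Lemma 2.3 give $P_su(z)\le c\sqrt s$ for all $s\le1$. Let $x\in D$ with $\delta_D(x)<1$, and put $t=\phi(\delta_D(x))$. By (3.3) and Lemma 2.2,
$$u(x)\le P_tu(x)+Nt\le c\sqrt t=c\,h(x).$$
If $\delta_D(x)\ge1$, then $u(x)\le N=Nh(x)$.

For the lower bound, let $x\in D$ and $r=(\delta_D(x)\wedge1)/K_0$. Let $a$ be the average of $u$ over $B(x,r)$. By Chebyshev's inequality, $0<u\le2a$ on at least half of this ball. The function $\varphi=2a\eta$ is supported in $D$, so $\ell(\varphi)=0$. Thus (A2) yields
$$\tfrac12V(x,r)\le ca^2V(x,r)/\phi(r).$$
Finally, Lemma 2.1(1) gives $u(x)\ge Q_{\phi(r)}u(x)\ge ca\ge c\,h(x)$. ∎

## 4. Upper bound estimates

In this section we derive the upper bounds in (1.3) and (1.4) from a test function. We begin with the time spent in its level sets.

**Lemma 4.1.** *If $u$ is a test function for $D$, then for every $b>0$,*
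$$G^D\mathbf 1_{\{b/2<u\le b\}}\le c\,b\,(u\wedge b).$$

*Proof.* Let $\mathbf e$ be an independent exponential time with mean one, and put
$$Z:=b^{-1}u(X_t)\mathbf 1_{\{t<\tau_D\wedge\mathbf e\}}.$$
We claim that there is $t\le cb^2$, depending only on $b$, such that
$$\mathbb P_y(Z\le1/4)\ge c\qquad\text{whenever } y\in D,\ u(y)\le b.\tag{4.1}$$

Let $r=\phi^{-1}(\Lambda^2b^2)$. If $2r>1$, take $t=1$ and use $\mathbb P(\mathbf e\le1)>1/2$. Otherwise take $t=\phi(2r)$. By (3.1), there is $z\notin D$ with $d(y,z)\le r$. By (3.1) and (WS), $u\le b/4$ on $B(z,\varepsilon r)$ for a small constant $\varepsilon\le1$. By (H) and (VD), $X_t$ lies in this ball with probability at least $c$. This proves (4.1).

Let $\Phi(s)=s/(1+s)$, $v=\Phi(u/b)$ and $s_0=u(y)/b$. Since $Q_tu\le u$, we have $\mathbb E_yZ\le s_0$. Take expectations in the identity
$$\Phi(Z)=\Phi(s_0)+\Phi'(s_0)(Z-s_0)-\frac{(Z-s_0)^2}{(1+Z)(1+s_0)^2}.$$
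By (4.1), we get $v-Q_tv\ge c\,\mathbf 1_{\{b/2<u\le b\}}$ on $D$. Therefore
$$c\,G^D\mathbf 1_{\{b/2<u\le b\}}\le G^D(v-Q_tv)=\int_0^tQ_sv\,ds\le tv\le c\,b\,(u\wedge b).\qquad∎$$

**Proposition 4.2.** *If $D$ has a test function, then $\mathbb P_x(\tau_D>t)\le c\Psi(t,x)$.*

*Proof.* Summing Lemma 4.1 over $b=2^{-k}a$, $k\ge0$, gives $G^D\mathbf 1_{\{0<u\le a\}}\le cau$. Hence
$$tQ_t1\le\int_0^tQ_s1\,ds\le G^D\mathbf 1_{\{0<u\le a\}}+a^{-1}\int_0^tQ_su\,ds\le(ca+t/a)\,u.$$
Take $a=\sqrt t$. ∎

**Proposition 4.3.** *If $\mathbb P_x(\tau_D>t)\le c\Psi(t,x)$ for $t\le1$ and $x\in D$, then*
$$p_D(t,x,y)\le c\,\Psi(t,x)\Psi(t,y)\,q(t,x,y).$$

*Proof.* We first prove
$$p_D(t,x,y)\le c\,\Psi(t,x)\,q(t,x,y).\tag{4.2}$$
If $R:=d(x,y)\le r_t$, this follows from
$$p_D(t,x,y)\le\mathbb P_x(\tau_D>t/2)\sup_zp(t/2,y,z).$$

Suppose that $R>r_t$. Let $t_k=2^{-k}t$ and $R_k=R/(4k^2)$, so that $\sum_{k\ge1}R_k\le R/2$. Define
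$$m_k:=\sup\{p_D(t_k,x,z):z\in D,\ d(z,y)\le R_1+\dots+R_k\},\qquad m_0:=p_D(t,x,y).$$
For $z$ admissible in $m_{k-1}$, write
$$p_D(t_{k-1},x,z)=\int p_D(t_k,x,w)\,p_D(t_k,w,z)\,\mu(dw)$$
and split the integral at $d(w,z)=R_k$. The inner part is at most $m_k$. The outer part is at most
$$\mathbb P_x(\tau_D>t_k)\,\frac{L_1t_k}{V(z,R_k)\phi(R_k)}\le c\,2^{k/2}\Psi(t,x)\cdot2^{-k}k^{2\gamma+2\overline\alpha}\,q(t,x,y).$$
These errors are summable in $k$. Also $m_k\le L_1t_k/(V(x,R/2)\phi(R/2))\to0$. This proves (4.2).

By symmetry, the semigroup property and (4.2),
$$p_D(t,x,y)\le c\,\Psi(t,x)\Psi(t,y)\int q(t/2,x,z)\,q(t/2,y,z)\,\mu(dz).$$
Each $z$ is at distance at least $d(x,y)/2$ from $x$ or from $y$. The corresponding factor is at most $cq(t,x,y)$, and the other factor has bounded integral. ∎

## 5. Lower bound estimates

In this section we obtain the lower bounds, using the upper bounds of Section 4 to control the error terms.

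**Proposition 5.1.** *If $D$ has a test function, then (1.3) holds for $t\le1$. Conversely, if (1.3) holds for $t\le t_1$, with some $t_1\in(0,1]$, then $w_D$ is a test function.*

*Proof.* By Proposition 4.2,
$$u-Q_tu=\int_0^tQ_sf\,ds\le c\sqrt t\,u.$$
So there is a constant $t_0\in(0,1]$ such that $u\le2Q_tu$ for $t\le t_0$.

Let $t\le t_0$ and $R=kr_t$ with $k\ge1$. By (2.4), (4.2) and (2.2),
$$u(x)\le c\big(h(x)+\sqrt{\phi(R)}\big)\mathbb P_x(\tau_D>t)+c\,\Psi(t,x)\frac t{\sqrt{\phi(R)}}.$$
The last term is at most $ck^{-\underline\alpha/2}u(x)$, and we absorb it by fixing $k$ large. Thus
$$\mathbb P_x(\tau_D>t)\ge c\,\frac{h(x)}{h(x)+\sqrt t}\ge c\,\Psi(t,x).$$
For $t_0<t\le1$, let $j=\lceil1/t_0\rceil$. Then $\Lambda Q_t1\ge Q_{jt_0}u\ge2^{-j}u\ge c\,\Psi(t,\cdot)$.

The converse follows by integrating $e^{-t}\mathbb P_x(\tau_D>t)$ in $t$, using that the survival probability is non-increasing. ∎

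**Lemma 5.2.** *Suppose that (1.3) holds for $t\le1$. There are $\varepsilon\in(0,1)$ and $K_1\ge1$ such that, for $t\le1/2$ and $x\in D$, the set*
$$A(t,x):=\{z\in B(x,K_1r_t):\delta_D(z)\ge\varepsilon r_t\}$$
*satisfies $\int_{A(t,x)}p_D(t,x,z)\,\mu(dz)\ge c\,\Psi(t,x)$. In particular, it is non-empty.*

*Proof.* By the Markov property, (1.3), (4.2) and (2.2),
$$c\,\Psi(t,x)\le\mathbb P_x(\tau_D>2t)\le\int_{A(t,x)}p_D(t,x,z)\,\mu(dz)+c_1\Psi(t,x)\left(\sqrt{\frac{\phi(\varepsilon r_t)}t}+\frac t{\phi(K_1r_t)}\right).$$
By (WS), the last term is absorbed when $\varepsilon$ is small and $K_1$ is large. ∎

**Proposition 5.3.** *If (1.3) holds for $t\le1$, then so does (1.4). If (J) also holds on $D$, then so does (1.5).*

*Proof.* The upper bounds are in Proposition 4.3. By Lemma 5.2 and the Cauchy–Schwarz inequality,
$$p_D(t,x,x)=\int p_D(t/2,x,z)^2\,\mu(dz)\ge c\,\frac{\Psi(t,x)^2}{V(x,K_1r_t)}.$$

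Now assume (J). Choose a constant $\theta\le1/3$ so small that $s:=\theta t$ satisfies $K_0r_s\le\varepsilon r_{t/3}$. Put $t'=(t-s)/2\in[t/3,t/2]$. We claim that
$$p_D(s,z,w)\ge c\,q(s,z,w)\qquad\text{for a.e. }(z,w)\in A(t',x)\times A(t',y).\tag{5.1}$$
The balls $B(z,K_0r_s)$ and $B(w,K_0r_s)$ lie in $D$. So (5.1) follows from Lemma 2.1(1) if $d(z,w)\le r_s$.

Otherwise, let $U=B(z,r_s/4)$ and $W=B(w,(r_s/4)\wedge r_{s/2})$. By the strong Markov property at $\tau_U$ and the Lévy system formula,
$$p_D(s,z,w)\ge\int_0^{s/2}\!\!\int_U\!\int_Wp_U(a,z,z')\,J(z',w')\,p_D(s-a,w',w)\,\mu(dw')\,\mu(dz')\,da.$$
The three factors are estimated as follows.

* By (J), $J\ge c\,q(s,z,w)/s$ on $U\times W$.
* By Lemma 2.1(1), $\int_Wp_D(s-a,w',w)\,\mu(dw')\ge c$ for $a\le s/2$.
* By (2.3), $\int_0^{s/2}\mathbb P_z(\tau_U>a)\,da\ge cs$.

This proves (5.1). There we have $q(s,z,w)\ge c\,q(t,x,y)$. Apply the semigroup property with $t=t'+s+t'$, and then Lemma 5.2 at $x$ and at $y$. This gives the lower bound in (1.5). ∎

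## 6. Construction of the open sets

In this section we prove Theorem 1.1. We first show that (A1) and (A2) force the complement of $D$ to be thick.

**Lemma 6.1.** *Suppose that (A1) and (A2) hold, and let $D=\{u>0\}$. Then (E) holds. Moreover, there are $K_2\ge1$ and $r_0>0$ such that*
$$\omega(B(z,K_2r))\ge c\,V(z,r)/\sqrt{\phi(r)}\tag{6.1}$$
*whenever $z\notin D$, $r\le r_0$ and $B(z,r)$ meets $D$.*

*Proof.* By Propositions 3.1 and 5.1, Lemma 5.2 applies. Let $R=(K_1+2)r$ and $t=\phi(R)$. Take $r_0$ so small that $t\le1/2$.

Lemma 5.2 gives a ball of radius $\varepsilon r/2$ inside $B(z,R)$ on which $u\ge c\sqrt t$. Thus $P_tu(z)\ge c\sqrt t$ by (H). Since $u(z)=0$, (3.3) yields
$$\int_0^tP_s\omega(z)\,ds\ge c_1\sqrt t.$$
By (H) and Lemma 2.3, for $\theta<1<k$ the left side is at most
$$c\sqrt{\theta t}+\frac{c\,t^{3/2}}{\phi(kR)}+\frac{L_1t\,\omega(B(z,kR))}{V(z,r_{\theta t})}.$$
Choosing $\theta$ small and $k$ large gives (6.1).

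Decrease $r_0$ so that $K_0K_2r_0\le1$. Apply (A1) to the function $\eta$ of Lemma 2.1 for the ball $B(z,K_2r)$. By (6.1), we get
$$\mu(B(z,K_0K_2r)\setminus D)\ge c\,V(z,r).$$
This is trivially true if $B(z,r)$ misses $D$. So (E) follows from (VD). ∎

**Proof of Theorem 1.1.** Suppose first that $F$ is compact. Let $F_1=\{x:d(x,F)<1\}$ and $f=N\mathbf 1_{F_1}$, with $N$ to be chosen. We minimize
$$I(v)+\mu(\{v>0\})\qquad\text{over }0\le v\in\mathcal F.$$

A minimizing sequence $v_j$ is bounded in $\mathcal F$, so we may assume that it converges weakly to some $u$. For fixed $t$, the functions $P_tv_j$ converge to $P_tu$ pointwise and locally boundedly. Also $\|v-P_tv\|_2^2\le t\mathcal E(v)$. Hence $v_j\to u$ in $L^2_{\rm loc}$, and almost everywhere along a subsequence. By Fatou's lemma, $u$ is a minimizer.

Let $0\le\varphi\in\mathcal F$ and $s>0$. Comparing $u$ with $(u-s\varphi)^+$ and with $u+s\varphi$, and using (3.2), we obtain
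$$\begin{aligned}\mu(\{0<u\le s\varphi\})&\le s^2\mathcal E_1(\varphi)+2s\ell(\varphi),\\ 2s\ell(\varphi)&\le s^2\mathcal E_1(\varphi)+\mu(\{\varphi>0,\ u=0\}).\end{aligned}$$
The first inequality gives $\ell(\varphi)\ge0$ as $s\downarrow0$, and (A2) for $s=1$. The second gives (A1) for $s=\ell(\varphi)/\mathcal E_1(\varphi)$. In both cases $\Lambda=1$.

By Proposition 3.1, $u$ is a test function for $D=\{u>0\}$. Parts (1)–(3) now follow from Propositions 5.1 and 5.3, and (E) follows from Lemma 6.1.

It remains to locate $D$. By (H), $Gf\ge N/(2L_1)$ on $F$. Choose $N=2L_1(c_1+1)$, with $c_1$ from Proposition 3.1. Then $u\ge1$ on $F$. Hence $F\subset D$, and $\delta_D\ge c$ on $F$.

Conversely, let $x\in D$. By Lemma 5.2, there is $y\in B(x,K_1)$ with $u(y)\ge c$. Put $R=d(y,F_1)$, and suppose that $R>0$. By (2.3) and the Markov property at integer times, for every $k\in\mathbb N$,
$$c\le u(y)\le Gf(y)\le N\,\mathbb E_y\big[e^{-\tau_{B(y,R)}}\big]\le N\Big(e^{-k}+\frac{c_2k}{\phi(R/k)}\Big).$$
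Fixing $k$ large, we see that $R$ is bounded by a constant. Thus $d(x,F)<K$.

Now let $F$ be closed. Fix $o\in F$, and let $D_j$ be the set constructed for $F\cap\overline{B(o,j)}$. Along a subsequence, $\delta_{D_j}\wedge1$ converges locally uniformly to a function $\delta$. Let $D=\{\delta>0\}$. Then $\delta=\delta_D\wedge1$ and $F\subset D\subset\{d(\cdot,F)<K\}$.

For $a>0$, the set $W_a=\{\delta>a\}\cap B(o,1/a)$ lies in $D_j$ for large $j$. Hence $\mathbb P_x(\tau_{W_a}>t)\le c\Psi(t,x)$. By quasi-left continuity, $\tau_{W_a}\uparrow\tau_D$ as $a\downarrow0$. This gives the upper bound in (1.3).

For $t\le1/2$, the strong Markov property at $\tau_{W_a}$ gives
$$\mathbb P_x(\tau_{D_j}>2t)\le\mathbb P_x(\tau_D>t)+\mathbb P_x(\tau_{B(o,1/a)}\le t)+\sup_{y\in B(o,1/a),\ \delta(y)\le a}\mathbb P_y(\tau_{D_j}>t).$$
Let $j\to\infty$ and then $a\downarrow0$. The last two terms vanish, and we obtain the lower bound in (1.3) for $t\le1/2$. Propositions 5.1 and 5.3 complete the proof of (1)–(3).

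Finally, in the setting of (4), we have $p_D(1,x,y)\asymp h(x)h(y)$ and $h\asymp\sqrt{\phi(\delta_D)}$ on $D$. So $P_1^D$ is compact, and its positive ground state $\varphi_1$ satisfies $\varphi_1\asymp h$. For $t\ge1$,
$$p_D(t,x,y)=P^D_{t-1}\big[p_D(1,\cdot,y)\big](x)\asymp\varphi_1(y)\,P_{t-1}^D\varphi_1(x)=e^{-(t-1)\lambda^D}\varphi_1(x)\varphi_1(y).\qquad∎$$

## 7. Torsional rigidity

In this section we prove Theorem 1.3. Its last sentence follows from Section 6. Indeed, Proposition 5.1 and (VD) extend (1.3) and (E) from scale $\rho$ to scale $1$.

Throughout this section, $f=\mathbf 1_D$ and $u=w_D$. For bounded open sets,
$$\mathcal T(D')=\max_{v\in\mathcal F_{D'}}\Big(2\int v\,d\mu-\mathcal E_1(v)\Big),\tag{7.1}$$
and the maximum is attained at $w_{D'}$. By orthogonality,
$$\mathcal T(D_2)-\mathcal T(D_1)=\mathcal E_1(w_{D_2}-w_{D_1})\qquad\text{if }D_1\subset D_2.\tag{7.2}$$
For $\varphi\ge0$ we have $(u-s\varphi)^+\in\mathcal F_D$. Hence $I(u)\le I(u-s\varphi)$, and so $\ell(\varphi)\ge0$. Thus the measure $\omega$ of Section 3 is defined. It is carried by $M\setminus D$, because $\ell=0$ on $\mathcal F_D$.

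**Proof that (a) and (b) are equivalent.** Proposition 5.3 shows that (a) implies (1.4), and (1.5) under (J). Clearly (1.5) implies (1.4).

Assume (1.4). Integration in $y$ gives the upper bound in (1.3). For $t\le1/2$,
$$c\,\frac{\Psi(t,x)^2}{V(x,r_t)}\le p_D(2t,x,x)\le\mathbb P_x(\tau_D>t)\sup_zp_D(t,x,z)\le c_1\,\mathbb P_x(\tau_D>t)\frac{\Psi(t,x)}{V(x,r_t)}.$$
So (1.3) holds for $t\le1/2$, and hence for $t\le1$ by Proposition 5.1. ∎

**Proof that (c) implies (a).** Let $0\le\varphi\in\mathcal F\cap C_c(M)$. Use $v=u+s\varphi$ in (7.1) with $D'=D\cup\{\varphi>0\}$. Then
$$2s\ell(\varphi)-s^2\mathcal E_1(\varphi)\le\Lambda\,\mu(\{\varphi>0\}\setminus D),$$
which gives (A1).

By Proposition 3.1, $u$ has a continuous version. Applying $Q_t$ and letting $t\downarrow0$ shows that it equals $w_D>0$ on $D$. It vanishes almost everywhere outside $D$, and hence everywhere there, by the hypothesis on $D$. So its positivity set is $D$.

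If $\ell(\varphi)=0$, use $v=(u-\varphi)^+$ in (7.1) with $D'=\{u>\varphi\}$. This gives $\mathcal T(D)-\mathcal T(D')\le\mathcal E_1(\varphi)$, and (A2) follows from (c). Now Propositions 3.1 and 5.1 and Lemma 6.1 give (a). ∎

**Proof that (a) implies (c).** By Proposition 5.1, $u$ is a test function.

*Subsets.* We derive a Hardy inequality from a supersolution, as in [An]. Summing Lemma 4.1 over $b=2^{-k}$ gives $G^D(u^{-3/2})\le cu^{1/2}$. Schur's test, with the function $u^{-1/2}$, shows that $\psi\mapsto u^{-1}G^D(u^{-1}\psi)$ is bounded on $L^2(D)$. Hence, for $g\in\mathcal F_D$ and $\psi\in L^2(D)$,
$$\Big(\int g\psi\,d\mu\Big)^2\le\mathcal E_1(g)\int\psi\,G^D\psi\,d\mu\le c\,\mathcal E_1(g)\int\psi^2u^2\,d\mu.$$
Taking $\psi=gu^{-2}\mathbf 1_{\{u>a\}}$ and letting $a\downarrow0$, we get
$$\int_Dg^2u^{-2}\,d\mu\le c\,\mathcal E_1(g).$$
If $D'\subset D$, then $g=w_D-w_{D'}$ equals $u$ on $D\setminus D'$. By (7.2), this proves the second inequality in (c).

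*Supersets.* We first show that $\omega$ satisfies (2.5). Let $z\notin D$. Since $u\le c\sqrt{\phi(d(\cdot,z))}$, (2.2) gives $P_tu\le c\sqrt t$ on $B(z,r_t)$. By (3.3),
$$\int_0^tP_s\omega\,ds\le c\sqrt t$$
almost everywhere on this ball. The left side is lower semicontinuous, so the inequality also holds at $z$. By (H), it follows that $\omega(B(z,r_{t/2}))\le cV(z,r_t)/\sqrt t$. As $\omega$ is carried by $M\setminus D$, a covering argument gives (2.5).

Let $D'\supset D$, $A=D'\setminus D$ and $g=w_{D'}-w_D$. Then $0\le g\le1$, and $g$ vanishes quasi-everywhere outside $D'$. Therefore
$$\mathcal E_1(g)=\int g\,d\mu-\mathcal E_1(u,g)=\int_Ag\,d\mu+\int_Ag\,d\omega.$$
By (7.2), it suffices to prove that
$$\int_Ag\,d\omega\le c\,\mu(A)+c\sqrt{\mu(A)\,\mathcal E(g)}.\tag{7.3}$$

For $z\in A$, let $r(z)$ be the largest $r\in\{1,\frac12,\frac14,\dots\}$ such that
$$\mu(A\cap B(z,r))\ge\tfrac{\kappa_0}2V(z,r).$$
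It exists by (E), because $D'$ is open. Selecting balls in order of decreasing radius, we find disjoint balls $B_i=B(z_i,r(z_i))$ whose doubles $2B_i$ cover $A$. Partition $A$ into Borel sets $E_i\subset2B_i$, and put $t_i=\phi(r(z_i))$. Then
$$\sum_i\mu(B_i)\le c\,\mu(A),\qquad\sqrt{t_i}\,\omega(E_i)\le c\,\mu(B_i).\tag{7.4}$$
If $r(z_i)<1$, then (E) and the maximality of $r(z_i)$ give
$$\mu(2B_i\setminus D')\ge\tfrac{\kappa_0}2\,\mu(2B_i).\tag{7.5}$$

Let $k_s=\partial_sP_sg\in L^2$ and $S=\big(\int_0^\infty k_s^2\,ds\big)^{1/2}$. By the spectral theorem, $\|S\|_2^2=\frac12\mathcal E(g)$. For almost every $y\notin D'$ we have $g(y)=0$, and so $P_sg(y)\le S(y)\sqrt s$ for all $s$. Apply Lemma 2.2 at such points $y\in2B_i\setminus D'$, and average using (7.5). This gives
$$\sup_{2B_i}P_{t_i}g\le c\sqrt{t_i}\Big(1+\frac1{\mu(2B_i)}\int_{2B_i}S\,d\mu\Big).$$
The same bound is trivial if $r(z_i)=1$.

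Let $\mathcal M$ be the uncentered maximal operator, which is bounded on $L^2$ by (VD). By (7.4),
$$\sum_i\int_{E_i}P_{t_i}g\,d\omega\le c\int_{\bigcup B_i}(1+\mathcal MS)\,d\mu\le c\,\mu(A)+c\sqrt{\mu(A)\,\mathcal E(g)}.\tag{7.6}$$

It remains to estimate $g-P_{t_i}g$. Let $\omega_i=\omega|_{E_i}$. Integration against $\omega_i$ is a continuous functional on $\mathcal F$. Moreover, $\partial_sP_{2s}g=2P_sk_s$, and $P_sg\to g$ in $\mathcal F$ as $s\downarrow0$. Hence
$$\Big|\int(g-P_{t_i}g)\,d\omega_i\Big|\le2\int_0^{t_i}\!\!\int|k_s|\,P_s\omega_i\,d\mu\,ds.$$
By the Cauchy–Schwarz inequality, the sum over $i$ is at most
$$2\Big(\int_0^1\!\!\int k_s^2\,\sqrt s\,P_s\omega\,d\mu\,ds\Big)^{1/2}\Big(\sum_i2\sqrt{t_i}\,\omega(E_i)\Big)^{1/2}.$$
By Lemma 2.3 and (7.4), this is at most $c\sqrt{\mathcal E(g)\,\mu(A)}$. Together with (7.6), it proves (7.3). ∎

## 8. Green function, harmonic measure and optimal sets

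In this section we prove the three corollaries.

**Proof of Corollary 1.4.** Given an open set $U$, apply Theorem 1.1 with
$$F=\{\delta_U\ge2K\rho\}\cap\overline{B(0,1/\rho)}.$$
The resulting sets are relatively compact in $U$, and they contain any given compact subset of $U$ when $\rho$ is small. So a sequence of them increases to $U$. Since $p\asymp q$, parts (3) and (4) give (1.1) on every finite time interval.

Let $n\ge2$, $r=|x-y|$, $s=\phi(r)$ and $T=\phi(\operatorname{diam}D)$. For $t\le s$,
$$\Psi(s,\cdot)\le\Psi(t,\cdot)\le\sqrt{s/t}\,\Psi(s,\cdot).$$
Therefore
$$\int_0^sp_D(t,x,y)\,dt\asymp\Psi(s,x)\Psi(s,y)\,s\,r^{-n}.$$
Since $n>\overline\alpha$, we have $\int_s^\infty r_t^{-n}dt\le csr^{-n}$. So the integral of $p_D$ over $(s,T)$ is bounded by a constant times the same expression. The same holds for the integral over $(T,\infty)$, by part (4), because $\lambda^D>0$ and $sr^{-n}\ge c$. ∎

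**Proof of Corollary 1.5.** Let $\ell$ be as in Section 7. For $\varphi\in\mathcal F\cap C_c(M)$,
$$\ell(\varphi)=\ell(H\varphi)=\int_DH\varphi\,d\mu.$$
So the measure $\omega$ in the statement is the one of Section 7, where (A1) and (A2) were verified. The estimate follows from (2.5), (6.1) and (VD). For a diffusion, $\omega$ is carried by $\partial D$, and the last assertion follows. ∎

**Proof of Corollary 1.6.** The argument of Section 6 shows that $\mathcal F$ embeds compactly in $L^2$. Hence $\mathcal E(v)+a\mu(\{v>0\})$ has a minimizer among non-negative $v\in\mathcal F$ with $\|v\|_2=1$.

Let $u$ be any minimizer, $\lambda=\mathcal E(u)$ and $f=(1+\lambda)u$. For $0\le v\in\mathcal F$,
$$\begin{aligned}I(v)-I(u)&=\mathcal E(v)-\lambda\|v\|_2^2+(1+\lambda)\|v-u\|_2^2\\&\ge a\|v\|_2^2\big(\mu(\{u>0\})-\mu(\{v>0\})\big).\end{aligned}$$
Taking $v=(u-s\varphi)^+$ gives $\ell(\varphi)\ge0$, that is, $\mathcal E(u,\varphi)\le\lambda\int u\varphi\,d\mu$ for $\varphi\ge0$. Hence $u\le e^\lambda P_1u$, and $f$ is bounded.

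Taking $v=u+s\varphi$ with $s=\ell(\varphi)/\mathcal E_1(\varphi)$ gives (A1), since then $\|v\|_2\le3+2\lambda$. If $\|\varphi\|_2\le1/2$, then $v=(u-\varphi)^+$ has norm at least $1/2$, and (A2) follows. If $\|\varphi\|_2>1/2$, then (A2) follows from $\mu(M)\le4\mu(M)\mathcal E_1(\varphi)$.

By Propositions 3.1 and 5.1 and Lemma 6.1, the set $\{u>0\}$ is open and satisfies condition (a) of Theorem 1.3. It minimizes $\lambda^D+a\mu(D)$. Conversely, a non-negative normalized ground state of any optimal open set is a minimizer of the functional above, and it is positive almost everywhere on that set. ∎
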